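\documentclass{amsart}
\title{Combinatorial $N_\infty$ operad pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\NOp}{N_\infty\textnormal{-}\mathbf{Op}^G}
\newcommand{\NPair}{N_\infty\textnormal{-}\mathbf{Pair}^G}
\newcommand{\triv}{\underline{\mathbf{triv}}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{cex}[defn]{Counterexample}
\newtheorem{const}[defn]{Construction}

\theoremstyle{plain}
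\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm:realize}}
\newtheorem*{thmB}{Theorem \ref{thm:class}}
\newtheorem*{thmC}{Theorem \ref{thm:criterion}}
\newtheorem*{thmK}{Theorem \ref{thm:key}}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\begin{abstract}
We prove that every compatible pair of indexing systems is realized by two $N_\infty$ operads, one acting on the other in the sense of May, and that compatible pairs classify such operad pairs up to homotopy. The construction is explicit, functorial, and valid over every topological group. For finite groups, this proves a conjecture of Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo. We also determine when a given reduced $N_\infty$ operad acts on some realization of a given indexing system.
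\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A ring has two operations, and one of them distributes over the other. To describe this situation up to coherent homotopy, May \cite{May77} introduced \emph{operad pairs}. Such a pair consists of a multiplicative operad $\sP$, an additive operad $\sQ$, and an action of $\sP$ on $\sQ$, which prescribes how to expand a product of sums as a sum of products. The standard example is the action of the linear isometries operad on the Steiner operad \cite{Steiner}. Examples are hard to come by, because an action must satisfy strict identities, and these need not survive when an operad is replaced by an equivalent one.

When a finite group $G$ acts, each of the two operations may carry transfers. Blumberg and Hill \cite{BH15} introduced $N_\infty$ operads to parametrize one operation together with its transfers, and they attached to each $N_\infty$ operad $\sO$ an indexing system $A(\sO)$, which lists the finite $H$-sets, for $H \subset G$, over which one can form sums. They conjectured that every indexing system occurs. This was proved by Rubin \cite{Rubin}, by Guti\'errez and White \cite{GW}, and by Bonventre and Pereira \cite{BP}, and another construction was later given by Szczesny \cite{Szczesny}. As a result, the homotopy theory of $N_\infty$ operads is equivalent to the poset $\Ind(G)$ of indexing systems.

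The multiplicative indexing system $\cI$ and the additive indexing system $\cJ$ of an equivariant ring are not independent. If we expand an $H/K$-indexed product of $T$-indexed sums, then we obtain a sum indexed by $\Map_K(H,T)$. The pair $(\cI,\cJ)$ is called \emph{compatible} if $\cJ$ is closed under these coinductions for all $H/K \in \cI$ \cite{BH22,Chan}. Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo \cite{CCM} showed that every $N_\infty$ operad pair has compatible indexing systems, and they proposed the converse.

\begin{conj*}[{\cite[\S1]{CCM}}]
If $G$ is a finite group, then every compatible pair of $G$-indexing systems is realized by an $N_\infty$ operad pair.
\end{conj*}

They proved this when $\cJ$ is the complete indexing system and for the pairs that come from linear isometries and Steiner operads, and they showed that realizability is preserved by coinduction. Aitken \cite[Corollary 3.16]{Aitken} proved it when $G$ is abelian and $\cJ$ comes from a little discs operad. These are the strongest earlier results that we know of. We prove the conjecture in full, and we remove the hypothesis on $G$.

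\begin{thmA}
Let $G$ be any topological group. Every compatible pair $(\cI,\cJ)$ of $G$-indexing systems is realized by an $N_\infty$ operad pair, which depends functorially on $(\cI,\cJ)$.
\end{thmA}

Every indexing system is the additive half of a compatible pair, so this recovers the functorial realization of indexing systems in \cite{Rubin}. It also extends the classification theorem from operads to operad pairs.

\begin{thmB}
For any topological group $G$, the hammock localization of the category of $N_\infty$ operad pairs is equivalent to the poset of compatible pairs, and the hammock localization of the category of $N_\infty$ operads is equivalent to $\Ind(G)$.
\end{thmB}

Single $N_\infty$ operads over compact Lie groups have been considered before. Barrero \cite{Barrero} uses realizations in that generality to classify global $N_\infty$ operads (see also \cite{GW}), while Blumberg and Mandell \cite[\S2]{BM} regard the realization problem for compact Lie groups as unsettled. Our proof is independent of these works, and our operads satisfy Blumberg and Mandell's cellularity requirement (Proposition \ref{prop:cell}).

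The same construction answers a finer question, in which the multiplicative operad is prescribed on the point-set level. Suppose $\sP$ is a reduced $N_\infty$ operad. A binary operation of $\sP$ restricts to a pair of unary operations, and we let $\perp$ be the closure of the resulting relation on $\sP(1)$. Let $A^\sharp(\sP)$ be the class of finite $H$-sets that embed in $\sP(1)$ as sets of pairwise related elements.

\begin{thmC}
The operad $\sP$ acts on some reduced $N_\infty$ operad with indexing system $\cJ$ if and only if $\perp$ is irreflexive and $(A^\sharp(\sP),\cJ)$ is compatible.
\end{thmC}

For example, a linear isometries operad acts on a realization of every indexing system that is compatible with it. On the other hand, the two operads in Theorem \ref{thm:realize} cannot always be taken to be equal when $\cI = \cJ$. There is a self-compatible indexing system for $C_2 \times C_2$, no realization of which acts on itself (Counterexample \ref{cex:klein}).

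Our method draws on several sources. From Rubin \cite{Rubin} we take the plan of building an operad of words, bounding its fixed points by induction, and only then making the fixed point spaces contractible. Our multiplicative operads are instances of Szczesny's operads of pairwise disjoint elements in a monoid \cite{Szczesny}, and the idea of deriving an operad action from an action of one monoid on another is due to \cite{CCM}. The new ingredient is the additive operad. It is built from a free partially commutative monoid in the sense of Cartier and Foata \cite{CF}, and its operations are the families of words that can be told apart by a decision tree. This is not a pairwise condition, and Counterexample \ref{cex:klein} shows that an operad of pairwise disjoint elements could not serve in its place. A family that is fixed by $H$ need not have an $H$-invariant decision tree. We get around this by considering all of the possible first questions at once. They form a set in $\cI$, their joint answers lie in an $\cI$-indexed product of sets in $\cJ$, and so compatibility is exactly what the induction requires.

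\subsection*{Organization}
In \S\ref{sec:pairs}, we review operad pairs and compatibility. In \S\ref{sec:words}, we construct our operads and the action of one on the other. In \S\ref{sec:realize}, we deduce the realization and classification theorems from a fixed point calculation (Theorem \ref{thm:key}), which we carry out in \S\ref{sec:key}. We study actions of a prescribed operad in \S\ref{sec:prescribed}, and cell structures in \S\ref{sec:lie}. A reader who only wants the conjecture of \cite{CCM} may stop after \S\ref{sec:key}, and may take every space in \S\ref{sec:words} to be discrete.

\subsection*{Conventions}
Spaces are compactly generated weak Hausdorff, and products, subspaces, and topological groups are formed in that category. We use the following standard facts about it: diagonals are closed, quotients by closed equivalence relations remain in the category, finite products of quotient maps are quotient maps, and geometric realization remains in the category and preserves finite products (see \cite[Appendix A]{Schwede}). We fix a topological group $G$ with unit $e$. Subgroups are always closed, and finite $H$-sets always have closed stabilizers. We write $H_s$ for the stabilizer of $s$, and $T_s$ for the fiber of a map $T \to S$ over $s$.

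\section{Pairs of $N_\infty$ operads}\label{sec:pairs}

This section fixes our definitions. Its contents are known for finite groups \cite{BH15,Rubin,CCM}, and we include the short arguments that cover general $G$.

\subsection{Operads and indexing systems}
A \emph{$G$-operad} is a symmetric operad in $G$-spaces. It is \emph{reduced} if $\sO(0)$ is a point $*$. We index operads on finite sets, by setting $\sO(T) = \sO(n) \times_{\Sigma_n} \mathrm{Bij}(\{1,\dots,n\},T)$ for $n = |T|$. Composition then consists of $G$-maps
\[
\gamma : \sO(S) \times \prod_{s \in S} \sO(T_s) \to \sO\Big(\coprod_{s \in S} T_s\Big)
\]
that are natural in bijections. If $T$ is a finite $H$-set, then we let $H$ act on $\sO(T)$ through both $\sO$ and $T$. Thus $\sO(T)^H$ is the fixed point space of $\sO(n)$ under the graph of a permutation representation $H \to \Sigma_n$ of $T$.

\begin{defn}
A $G$-operad $\sO$ \emph{admits} a finite $H$-set $T$ if $\sO(T)^H \neq \varnothing$. We write $A(\sO)$ for the class of admissible sets, graded by the subgroups $H \subset G$.

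We call $\sO$ an \emph{$N$ operad} if each $\Sigma_n$ acts freely on $\sO(n)$, and $\sO(0)^G$ and $\sO(2)^G$ are nonempty. An $N$ operad is an \emph{$N_\infty$ operad} if every space $\sO(T)^H$ is empty or contractible. We write $\NOp$ for the category of $N_\infty$ operads.
\end{defn}

The $N$ operads of \cite{Rubin} are the discrete ones. A map $\sO \to \sO'$ in $\NOp$ is a \emph{weak equivalence} if every map $\sO(T)^H \to \sO'(T)^H$ is a weak homotopy equivalence. This happens exactly when $A(\sO) = A(\sO')$.

\begin{defn}
An \emph{indexing system} $\cI$ assigns a class $\cI(H)$ of finite $H$-sets to every subgroup $H \subset G$, in such a way that:
\begin{enumerate}
\item $\cI$ contains all trivial actions, and is closed under isomorphism, restriction, and conjugation;
\item each $\cI(H)$ is closed under subobjects and finite coproducts, and if $H/K \in \cI(H)$ and $T \in \cI(K)$, then $H \times_K T \in \cI(H)$.
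\end{enumerate}
Indexing systems form a poset $\Ind(G)$ under inclusion. Its least element $\triv$ consists of the trivial actions.
\end{defn}

An indexing system is determined by its orbits. Given (1), condition (2) is equivalent to the following closure under indexed sums.
\begin{itemize}
\item[$(\Sigma)$] If $T \to S$ is a map of finite $H$-sets, $S \in \cI(H)$, and $T_s \in \cI(H_s)$ for all $s \in S$, then $T \in \cI(H)$.
\end{itemize}
Indeed, (2) implies $(\Sigma)$ because $T \cong \coprod_s H \times_{H_s} T_s$, where $s$ runs over orbit representatives. For the converse, apply $(\Sigma)$ to an inclusion, to $T_1 \sqcup T_2 \to \{1,2\}$, and to $H \times_K T \to H/K$. Applying $(\Sigma)$ to a projection shows that $\cI(H)$ is also closed under finite products.

\subsection{Operad pairs and compatibility}

\begin{defn}\label{defn:action}
Let $\sP$ and $\sQ$ be reduced $G$-operads. An \emph{action} of $\sP$ on $\sQ$ consists of continuous $G$-maps
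\[
\lambda : \sP(S) \times \prod_{s \in S} \sQ(T_s) \to \sQ\Big(\prod_{s \in S} T_s\Big),
\]
natural in bijections of $S$ and of the sets $T_s$, which satisfy the following axioms.
\begin{enumerate}[label=(A\arabic*)]
\item For $p \in \sP(S)$, $p_s \in \sP(R_s)$, and $q_{s,r} \in \sQ(T_{s,r})$ with $r \in R_s$,
\[
\lambda\big(\gamma(p;(p_s)_s);(q_{s,r})_{s,r}\big) = \lambda\big(p;(\lambda(p_s;(q_{s,r})_r))_s\big).
\]
\item For $p \in \sP(S)$, $q_s \in \sQ(T_s)$, and $q_{s,t} \in \sQ(U_{s,t})$ with $t \in T_s$,
\[
\lambda\big(p;(\gamma(q_s;(q_{s,t})_t))_s\big) = \gamma\big(\lambda(p;(q_s)_s);(\lambda(p;(q_{s,\tau(s)})_s))_\tau\big).
\]
Here $\tau \in \prod_s T_s$, and we identify $\prod_s \coprod_t U_{s,t}$ with $\coprod_\tau \prod_s U_{s,\tau(s)}$.
\item $\lambda(\id;q) = q$, and $\lambda(p;(\id)_s) = \id$ for all $p \in \sP(S)$, including $S = \varnothing$.
\end{enumerate}
An \emph{$N_\infty$ operad pair} $(\sP,\sQ)$ consists of two reduced $N_\infty$ operads and an action of the first on the second. A map of pairs consists of two operad maps that commute with $\lambda$, and it is a weak equivalence if both maps are. We write $\NPair$ for the resulting category.
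\end{defn}

After ordering products lexicographically, this is May's definition \cite[Definition 4.2]{May09}, which is called a pairing in \cite{CCM}. Naturality encodes his equivariance axioms, and his nullity axiom is automatic because $\sQ(\varnothing) = *$.

\begin{defn}
A pair $(\cI,\cJ)$ of indexing systems is \emph{compatible} if $\Map_K(H,T) \in \cJ(H)$ whenever $H/K \in \cI(H)$ and $T \in \cJ(K)$. We write $\Comp(G) \subset \Ind(G) \times \Ind(G)$ for the poset of compatible pairs.
\end{defn}

For finite groups, this agrees with compatibility of the corresponding transfer systems \cite{BH22,Chan}. The pair $(\triv,\cJ)$ is always compatible. If $T \to S$ is a map of finite $H$-sets, then $H$ acts on its set of sections $\prod_s T_s$ by $(h\tau)(s) = h\,\tau(h^{-1}s)$, and this $H$-set is the product of the $\Map_{H_s}(H,T_s)$ over orbit representatives. Hence compatibility is equivalent to the following closure under indexed products.
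\begin{itemize}
\item[$(\Pi)$] If $T \to S$ is a map of finite $H$-sets, $S \in \cI(H)$, and $T_s \in \cJ(H_s)$ for all $s \in S$, then $\prod_s T_s \in \cJ(H)$.
\end{itemize}

\begin{prop}[cf.\ \cite{BH15,CCM}]\label{prop:adm}
If $\sO$ is an $N$ operad, then $A(\sO)$ is an indexing system. If $\sP$ and $\sQ$ are reduced $N$ operads and $\sP$ acts on $\sQ$, then $(A(\sP),A(\sQ))$ is compatible.
\end{prop}

\begin{proof}
Composites of $G$-fixed nullary and binary operations give $G$-fixed operations of every arity. Closure under isomorphism, restriction, and conjugation is clear. Now let $T \to S$ be a map of finite $H$-sets. An $H$-fixed point of $\prod_s \sO(T_s)$ amounts to a point of $\sO(T_s)^{H_s}$ for one $s$ in each orbit, and likewise for $\sQ$. The maps $\gamma$ and $\lambda$ are $H$-equivariant by naturality, so they preserve fixed points. This gives $(\Sigma)$ and $(\Pi)$, respectively.
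\end{proof}

We therefore have functors $A : \NOp \to \Ind(G)$ and $A : \NPair \to \Comp(G)$.

\subsection{From $N$ operads to $N_\infty$ operads}
For a space $Y$, let $EY$ be the realization of the simplicial space $[n] \mapsto Y^{n+1}$. This is the classifying space of the category with object space $Y$ and exactly one morphism between any two objects (cf.\ \cite{GMM} and \cite[\S3]{Rubin}). The functor $E$ preserves finite products, and the inclusion of vertices $Y \to EY$ is natural.

\begin{lem}\label{lem:E}
Suppose a topological group $\Lambda$ acts on $Y$. Then any two $\Lambda$-maps $Z \to EY$ are $\Lambda$-homotopic. For $\Gamma \subset \Lambda$, the space $(EY)^\Gamma$ is empty if $Y^\Gamma$ is empty, and it is contractible otherwise.
\end{lem}

\begin{proof}
The two projections $EY \times EY \cong E(Y \times Y) \to EY$ come from functors that are related by a unique natural isomorphism. Hence they are $\Lambda$-homotopic, which proves the first claim. A point of $EY$ has a unique representative consisting of a nondegenerate simplex $(y_0,\dots,y_n)$ and an interior point of $\Delta^n$. If the point is $\Gamma$-fixed, then so is $y_0$. Conversely, if $y \in Y^\Gamma$, then the inclusion $(EY)^\Gamma \to EY$ is $\Gamma$-homotopic to the constant map at $y$, and such a homotopy contracts $(EY)^\Gamma$.
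\end{proof}

\begin{cor}\label{cor:E}
If $\sO$ is a reduced $N$ operad, then $E\sO$ is a reduced $N_\infty$ operad and $A(E\sO) = A(\sO)$. An action of $\sP$ on $\sQ$ induces an action of $E\sP$ on $E\sQ$.
\end{cor}

\begin{proof}
Operads and actions are defined by diagrams of finite products, which $E$ preserves. The rest is Lemma \ref{lem:E} for $\Lambda = G \times \Sigma_n$.
\end{proof}

\section{Operads of words}\label{sec:words}

In this section, we construct an operad pair $(\sO_M,\sD(M,X))$ from a monoid $M$ and a graph $X$ (Proposition \ref{prop:action}). No compatibility hypothesis is needed yet.

\subsection{Graphs and intersection monoids}

\begin{defn}
A \emph{$G$-graph} is a $G$-space $X$ with a closed, $G$-invariant, symmetric, and irreflexive relation $\perp$. We call $x$ and $y$ \emph{disjoint} if $x \perp y$. A \emph{clique} is a finite subset of $X$ whose elements are pairwise disjoint. We write $A(X)$ for the class of finite $H$-sets, for $H \subset G$, that are isomorphic to $H$-invariant cliques.
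\end{defn}

\begin{const}\label{const:X}
Fix one representative of each conjugacy class of pairs $K \subset H$ of subgroups of $G$ with $H/K$ finite. For an indexing system $\cI$, let
\[
X_\cI = \{\mathsf{l},\mathsf{r}\} \sqcup \coprod_{(K,H)} G/K,
\]
where $(K,H)$ runs over the representatives with $H/K \in \cI(H)$. The points $\mathsf{l}$ and $\mathsf{r}$ are $G$-fixed and disjoint from each other. In the summand indexed by $(K,H)$, we declare $gK \perp g'K$ if $g^{-1}g' \in H \setminus K$. There are no other disjoint pairs. The set $H \setminus K$ is a finite union of closed cosets, so $X_\cI$ is a $G$-graph.
\end{const}

\begin{lem}\label{lem:X}
The class $A(X_\cI)$ is contained in $\cI$. It contains the trivial two-point $G$-set and every orbit in $\cI$.
\end{lem}

\begin{proof}
The cliques $\{\mathsf{l},\mathsf{r}\}$ and $gH/K \cong gHg^{-1}/gKg^{-1}$ account for the second claim. For the first, let $C$ be an $L$-invariant clique. If $C \subset \{\mathsf{l},\mathsf{r}\}$, then $L$ acts trivially. Otherwise $C$ contains a point $gK$ of some summand $(K,H)$, and then $C \subset gH/K$. Since $lgK \in gH/K$ for all $l \in L$, we have $L \subset gHg^{-1}$. Thus $C$ is a subobject of a restriction of a conjugate of $H/K$.
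\end{proof}

The next definition is an equivariant form of one due to Szczesny \cite[\S3]{Szczesny}.

\begin{defn}
An \emph{intersection monoid} is a topological monoid $M$, on which $G$ acts by automorphisms, together with a $G$-graph structure such that
\[
x \perp y \quad\text{implies}\quad zxu \perp zyv \qquad (z,u,v \in M).
\]
We define a reduced $G$-operad $\sO_M$ by
\[
\sO_M(S) = \{ (m_s) \in M^S \mid m_s \perp m_{s'} \text{ whenever } s \neq s' \},
\]
with identity $1 \in M$ and composition
\begin{equation}\label{eq:comp}
\gamma\big((m_s)_s;((m_{s,t})_t)_s\big) = (m_s m_{s,t})_{s,t}.
\end{equation}
\end{defn}

The entries of an operation in $\sO_M$ are distinct. Therefore the symmetric groups act freely, and $A(\sO_M) = A(M)$.

\begin{ex}\label{ex:free}
Let $X$ be a $G$-graph, and let $X^* = \coprod_{n \geq 0} X^n$ be the free monoid on $X$. Declare two words to be disjoint if they have the form $zxu$ and $zyv$, where $x \perp y$ are letters. This relation is closed, because on $X^n \times X^{n'}$ it is a finite union of closed conditions. It makes $X^*$ into an intersection monoid.
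\end{ex}

\subsection{The monoid $W(M,X)$}
Fix an intersection monoid $M$ and a $G$-graph $X$.

\begin{const}
A \emph{letter} is a point $(m,x) \in M \times X$, and we call $m$ its \emph{site}. A \emph{swap} in a word is the exchange of two adjacent letters with disjoint sites. Let $W = W(M,X)$ be the quotient of $\coprod_{n \geq 0} (M \times X)^n$ by the equivalence relation that swaps generate. It is a monoid under concatenation, and its elements have well-defined lengths. The group $G$ and the monoid $M$ act on $W$ through the endomorphisms
\[
g \cdot (m,x) = (g \cdot m, g \cdot x) \qquad\text{and}\qquad m'_*(m,x) = (m'm,x).
\]
These respect swaps, and $g \cdot (m_* w) = (g \cdot m)_*(g \cdot w)$.
\end{const}

All of this structure is continuous. Indeed, a word of length $n$ is equivalent to at most $n!$ words, so equivalent words are joined by fewer than $n!$ swaps. The pairs of words that are joined by swaps at a prescribed sequence of positions form a closed set, because $\perp$ is closed. Hence the equivalence relation is closed, and $W$ is weak Hausdorff. Multiplication and the two actions descend continuously because products of quotient maps are quotient maps.

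If $m \perp m'$, then $mu \perp m'v$ for all $u,v \in M$. Therefore
\begin{equation}\label{eq:commute}
(m_* w)(m'_* w') = (m'_* w')(m_* w) \qquad (m \perp m', \ w,w' \in W).
\end{equation}

We say that $u$ \emph{divides} $w$ if $w = uv$ for some $v \in W$. The following is a standard property of free partially commutative monoids (cf.\ \cite{CF,DR}).

\begin{lem}\label{lem:levi}
Let $a$ and $b$ be letters, and suppose $au = bv$ in $W$. Then either $a = b$ and $u = v$, or else the sites of $a$ and $b$ are disjoint and there is $z \in W$ with $u = bz$ and $v = az$. Consequently, $W$ is left cancellative, and if distinct letters $a_1,\dots,a_k$ each divide $w$, then $a_1 \cdots a_k$ divides $w$.
\end{lem}

\begin{proof}
Say that $a$ is \emph{exposed} in a word if it occurs there, and all letters before its first occurrence have sites disjoint from that of $a$. Let $\partial_a$ delete this first occurrence. A swap always exchanges distinct letters. Therefore it preserves exposure, and it changes the result of $\partial_a$ by at most one swap. It follows that exposure and $\partial_a$ are well-defined on $W$, and that $w = a\,\partial_a w$ when $a$ is exposed in $w$.

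If $a = b$, then $u = \partial_a(au) = \partial_a(av) = v$. Suppose $a \neq b$. Since $a$ is exposed in $bv$, the two sites are disjoint and $a$ is exposed in $v$. Setting $z = \partial_a v$ gives $v = az$ and $u = \partial_a(bv) = bz$. For the last claim, write $w = a_1 u$. By what we just proved, each of $a_2,\dots,a_k$ divides $u$, and we conclude by induction on $k$.
\end{proof}

\subsection{The operad $\sD(M,X)$}
The \emph{length} of a finite family $(w_t)_{t \in T}$ in $W$ is the sum of the lengths of its members. The next definition is a recursion on length.

\begin{defn}\label{defn:sep}
A finite family $(w_t)_{t \in T}$ in $W$ is \emph{separated} if $|T| \leq 1$, or if it has a \emph{splitting}. A splitting consists of an element $m \in M$, a function $f : T \to X$ whose image is a clique, and factorizations
\[
w_t = (m,f(t))\, v_t \qquad (t \in T),
\]
such that the restriction of $(v_t)$ to each fiber of $f$ is separated. We write $\sD(T) = \sD(M,X)(T) \subset W^T$ for the subspace of separated families.
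\end{defn}

One may think of a splitting as the first question in a decision tree. We ask which letter stands first at the site $m$, and then we continue with the words that gave the same answer.

\begin{lem}\label{lem:sep}
Separated families have the following properties.
\begin{enumerate}
\item Subfamilies of separated families are separated, and the maps $g \cdot (-)$ and $m_*$ preserve separated families.
\item The members of a separated family are distinct.
\item For any $u \in W$, the family $(uw_t)$ is separated if and only if $(w_t)$ is.
\item If $(w_s)_{s \in S}$ and all $(w_{s,t})_{t \in T_s}$ are separated, then so is $(w_s w_{s,t})_{s,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restrict a splitting to the subfamily, or apply the given map to it, and induct on length.

(2) Take a splitting, and suppose $w_t = w_{t'}$. Since $\perp$ is irreflexive, Lemma \ref{lem:levi} gives $f(t) = f(t')$ and $v_t = v_{t'}$. Hence $t = t'$ by induction on length.

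(3) We may assume that $u = (m,x)$ is a letter and that $|T| \geq 2$. If $(w_t)$ is separated, then $m$ and the constant function at $x$ split $(uw_t)$. For the converse, we induct on length. Take a splitting $(m,x)w_t = (m',f(t))v_t$. If $m = m'$, then Lemma \ref{lem:levi} shows that $f$ is constant and $w_t = v_t$, so $(w_t)$ is separated. If $m \neq m'$, then it gives elements $z_t$ such that
\[
w_t = (m',f(t))\,z_t \qquad\text{and}\qquad v_t = uz_t.
\]
On each fiber of $f$, the family $(uz_t)$ is separated and shorter than $(uw_t)_{t \in T}$. By induction, $(z_t)$ is separated on each fiber, and so we have a splitting of $(w_t)$.

(4) The case $S = \varnothing$ is trivial, and the case $|S| = 1$ follows from (3). Otherwise, take a splitting $w_s = (m,f(s))v_s$. Then $w_s w_{s,t} = (m,f(s))\,v_s w_{s,t}$ is a splitting, by induction on the length of $(w_s)$.
\end{proof}

By Lemma \ref{lem:sep}, formula \eqref{eq:comp} makes $\sD(M,X)$ into a reduced $G$-operad, on whose levels the symmetric groups act freely.

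\begin{prop}\label{prop:action}
The operad $\sO_M$ acts on $\sD(M,X)$. For $p = (m_s) \in \sO_M(S)$ and $q_s = (w_{s,t})_t \in \sD(T_s)$, the action is given by
\[
\lambda(p;(q_s)_s) = \Big( \prod_{s \in S} (m_s)_* w_{s,\tau(s)} \Big)_{\tau \in \prod_s T_s}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:commute}, the product does not depend on the order of its factors. Hence the formula is natural in bijections, and it is visibly continuous and $G$-equivariant. Each family $((m_s)_* w_{s,t})_t$ is separated by Lemma \ref{lem:sep}(1). Ordering $S$ and applying Lemma \ref{lem:sep}(4) repeatedly shows that $\lambda(p;(q_s)_s)$ is separated.

For (A1), write $p_s = (m_{s,r})_r$, and choose an entry $y_{s,r}$ of each $q_{s,r}$. The corresponding entries of the two sides are
\[
\prod_{s,r} (m_s m_{s,r})_* y_{s,r} \qquad\text{and}\qquad \prod_s (m_s)_* \Big( \prod_r (m_{s,r})_* y_{s,r} \Big),
\]
which agree because $M$ acts on $W$ by endomorphisms. For (A2), choose an entry $y_s = w_{s,\tau(s)}$ of each $q_s$ and an entry $z_s$ of each $q_{s,\tau(s)}$. The corresponding entries of the two sides are
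\[
\prod_s (m_s)_*(y_s z_s) \qquad\text{and}\qquad \Big(\prod_s (m_s)_* y_s\Big)\Big(\prod_s (m_s)_* z_s\Big),
\]
which agree by \eqref{eq:commute}. Axiom (A3) holds because $1_* w = w$, $m_* 1 = 1$, and the empty product is $1$.
\end{proof}

\section{The realization problem for pairs}\label{sec:realize}

We now choose $M$ and $X$ so that the pair $(\sO_M,\sD(M,X))$ has prescribed admissible sets. Everything rests on an upper bound for $A(\sD(M,X))$, which we state here and prove in \S\ref{sec:key}.

\subsection{The key calculation}

\begin{thm}\label{thm:key}
Let $(\cI,\cJ)$ be a compatible pair, let $M$ be an intersection monoid with $A(M) \subset \cI$, and let $X$ be a $G$-graph with $A(X) \subset \cJ$. Then $A(\sD(M,X)) \subset \cJ$.
\end{thm}

The following example shows how coinduction enters.

\begin{ex}\label{ex:C2}
Let $G = C_2 = \{e,g\}$ and $X = \{\mathsf{l},\mathsf{r}\}$, and suppose $m \perp g \cdot m$ in $M$. The four elements $(m,x)(g \cdot m,y)$, for $x,y \in X$, form a separated family. The group permutes them as it permutes $\Map(C_2,X)$, so $\sD(M,X)$ admits $C_2/e$, although $G$ acts trivially on $X$. This family splits at $m$ and at $g \cdot m$, and neither splitting is invariant.
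\end{ex}

\begin{cor}\label{cor:additive}
If $(\cI,\cJ)$ is compatible and $A(M) \subset \cI$, then $\sD(M,X_\cJ)$ is a reduced $N$ operad whose indexing system is $\cJ$.
\end{cor}

\begin{proof}
If $C \subset X_\cJ$ is an $H$-invariant clique, then $((1,x))_{x \in C}$ lies in $\sD(C)^H$. By Lemma \ref{lem:X}, it follows that $\sD(2)^G \neq \varnothing$ and that $\sD$ admits every orbit in $\cJ$. Thus $\sD$ is an $N$ operad, and $\cJ \subset A(\sD)$ by Proposition \ref{prop:adm}. The other inclusion follows from Lemma \ref{lem:X} and Theorem \ref{thm:key}.
\end{proof}

\subsection{Realizations of compatible pairs}
For an indexing system $\cI$, let $M_\cI = X_\cI^*$ be the intersection monoid of Example \ref{ex:free}.

\begin{lem}\label{lem:mult}
The operad $\sO_{M_\cI}$ is a reduced $N$ operad whose indexing system is $\cI$.
\end{lem}

\begin{proof}
The words of length one form a copy of the graph $X_\cI$. As above, it follows that $\sO_{M_\cI}$ is an $N$ operad and that $\cI \subset A(\sO_{M_\cI})$.

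Let $\{1\}$ be the trivial monoid with the empty relation $\perp$, so that $M_\cI = W(\{1\},X_\cI)$ as a monoid with $G$-action. Consider a family of at least two pairwise disjoint words. All of them are nonempty, their first letters form a clique, and any two with the same first letter have disjoint remainders. By induction on length, the family is separated. Hence $\sO_{M_\cI} \subset \sD(\{1\},X_\cI)$, and Theorem \ref{thm:key} for the pair $(\triv,\cI)$ gives $A(\sO_{M_\cI}) \subset \cI$.
\end{proof}

\begin{thm}\label{thm:realize}
For every topological group $G$, the functor $A : \NPair \to \Comp(G)$ has a functorial section, given by
\[
\mathbf{R}(\cI,\cJ) = \big( E\sO_{M_\cI} \,,\, E\sD(M_\cI,X_\cJ) \big).
\]
Likewise, $\mathbf{R}(\cI) = E\sO_{M_\cI}$ is a functorial section of $A : \NOp \to \Ind(G)$.
\end{thm}

\begin{proof}
We have $A(M_\cI) = A(\sO_{M_\cI}) = \cI$ by Lemma \ref{lem:mult}, and therefore $A(\sD(M_\cI,X_\cJ)) = \cJ$ by Corollary \ref{cor:additive}. The first of these $N$ operads acts on the second by Proposition \ref{prop:action}. By Corollary \ref{cor:E}, $\mathbf{R}(\cI,\cJ)$ is an $N_\infty$ operad pair that realizes $(\cI,\cJ)$.

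If $\cI \subset \cI'$ and $\cJ \subset \cJ'$, then there are inclusions of graphs $X_\cI \subset X_{\cI'}$ and $X_\cJ \subset X_{\cJ'}$. Applying them letter by letter gives continuous equivariant homomorphisms $M_\cI \to M_{\cI'}$ and $W(M_\cI,X_\cJ) \to W(M_{\cI'},X_{\cJ'})$. The first preserves disjointness, the second preserves separated families by induction on length, and together they commute with the maps $m_*$. Thus they induce a map of operad pairs, and this assignment respects composition and identities.
\end{proof}

\begin{rem}
Suppose $G$ is finite. Then the graphs $X_\cI$ and $X_\cJ$ are finite, and $\sO_{M_\cI}$ and $\sD(M_\cI,X_\cJ)$ are discrete. Like the realizations in \cite{Rubin}, this pair is finitely generated. Splittings show that the cliques of $X_\cI$ generate the first operad under composition, and that the cliques of $X_\cJ$ generate the second under composition and the action.
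\end{rem}

\subsection{The classification of $N_\infty$ operad pairs}
Once there is a functorial section, May's product trick \cite{May72} determines the whole homotopy theory. As in \cite[\S3]{Rubin}, we use the following consequence of \cite[Propositions 3.3 and 3.5]{DK}. If two functors in opposite directions preserve weak equivalences, and both composites are joined to the identity by zig-zags of natural weak equivalences, then the functors induce Dwyer--Kan equivalences between the hammock localizations $L^H$.

\begin{thm}\label{thm:class}
For every topological group $G$, the functors
\[
A : L^H(\NPair) \to \Comp(G) \quad\text{and}\quad A : L^H(\NOp) \to \Ind(G)
\]
are Dwyer--Kan equivalences. In particular, $\mathrm{Ho}(\NPair) \simeq \Comp(G)$, and every derived mapping space between $N_\infty$ operad pairs is empty or contractible.
\end{thm}

\begin{proof}
Take the identities as the weak equivalences of $\Comp(G)$. Then $A$ and $\mathbf{R}$ preserve weak equivalences, and $A\mathbf{R}$ is the identity. The componentwise product of two $N_\infty$ operad pairs is an $N_\infty$ operad pair, and $A$ converts products into intersections. Hence, for every pair $\mathbf{P}$, the projections
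\[
\mathbf{P} \longleftarrow \mathbf{P} \times \mathbf{R}A(\mathbf{P}) \longrightarrow \mathbf{R}A(\mathbf{P})
\]
are weak equivalences. They are natural in $\mathbf{P}$, which proves the claim for pairs. The proof for single operads is the same.
\end{proof}

\section{The proof of Theorem \ref{thm:key}}\label{sec:key}

We now supply the fixed point calculation on which \S\ref{sec:realize} depends.

\begin{thmK}
Let $(\cI,\cJ)$ be a compatible pair, let $M$ be an intersection monoid with $A(M) \subset \cI$, and let $X$ be a $G$-graph with $A(X) \subset \cJ$. Then $A(\sD(M,X)) \subset \cJ$.
\end{thmK}

In a free operad, every term has a unique outermost operation, and the induction in \cite[\S6]{Rubin} begins by removing it. A separated family can have several outermost operations, as in Example \ref{ex:C2}. We shall remove all of them simultaneously.

\begin{proof}
Let $T$ be a finite $H$-set, and let $(w_t) \in \sD(T)^H$. Thus $(w_t)$ is separated, and
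\[
h \cdot w_t = w_{ht} \qquad (h \in H, \ t \in T).
\]
We prove that $T \in \cJ(H)$ by induction on the length of $(w_t)$, for all $H$ and $T$ at once. If $|T| \leq 1$, then $T$ is trivial and there is nothing to prove. Assume $|T| \geq 2$.

\emph{Step 1: the common sites.} Let $S$ be the set of all $m \in M$ for which there is a function $f_m : T \to X$, whose image is a clique, such that the letter $(m,f_m(t))$ divides $w_t$ for every $t \in T$. The set $S$ is nonempty because $(w_t)$ has a splitting. It is finite because each of its elements occurs as a site in any given $w_t$. By Lemma \ref{lem:levi}, distinct letters that divide the same element have disjoint sites. It follows that $S$ is a clique and, since $\perp$ is irreflexive, that $f_m$ is determined by $m$.

If $m \in S$ and $h \in H$, then $(h \cdot m, h \cdot f_m(t))$ divides $w_{ht}$ for all $t$. Therefore $h \cdot m \in S$, and uniqueness gives
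\begin{equation}\label{eq:equiv}
f_{h \cdot m}(ht) = h \cdot f_m(t).
\end{equation}
Thus $S$ is an $H$-invariant clique in $M$, and so $S \in \cI(H)$.

\emph{Step 2: the base.} By \eqref{eq:equiv}, the finite set
\[
C = \{ (m,f_m(t)) \mid m \in S, \ t \in T \} \subset M \times X
\]
is $H$-invariant. The fiber $C_m$ of the projection $C \to S$ is identified with $f_m(T)$, which is an $H_m$-invariant clique in $X$. Hence $C_m \in \cJ(H_m)$, and $(\Pi)$ gives
\[
B := \prod_{m \in S} C_m \in \cJ(H).
\]
Define $F : T \to B$ by $F(t)(m) = f_m(t)$. Equation \eqref{eq:equiv} says that $F$ is an $H$-map.

\emph{Step 3: the fibers.} Let $\xi \in B$, and suppose that $T_\xi = F^{-1}(\xi)$ is nonempty. The letters $(m,\xi(m))$, for $m \in S$, commute with each other because $S$ is a clique, and the stabilizer $H_\xi$ permutes them. Therefore
\[
u = \prod_{m \in S} (m,\xi(m))
\]
is a well-defined, $H_\xi$-fixed element of $W$, and its length is positive. If $t \in T_\xi$, then each of these letters divides $w_t$. By Lemma \ref{lem:levi}, there is a unique $v_t \in W$ such that $w_t = uv_t$. For $h \in H_\xi$, we have
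\[
u v_{ht} = w_{ht} = h \cdot w_t = u\,(h \cdot v_t),
\]
and hence $v_{ht} = h \cdot v_t$. The family $(v_t)_{t \in T_\xi}$ is separated by parts (1) and (3) of Lemma \ref{lem:sep}. It is therefore a point of $\sD(T_\xi)^{H_\xi}$, and it is strictly shorter than $(w_t)_{t \in T}$. By induction, $T_\xi \in \cJ(H_\xi)$. This conclusion also holds when $T_\xi$ is empty.

The base and all fibers of $F : T \to B$ belong to $\cJ$, so $T \in \cJ(H)$ by $(\Sigma)$.
\end{proof}

\section{Actions of a prescribed operad}\label{sec:prescribed}

Whether an $N_\infty$ operad can act on another depends on more than its homotopy type. In this section, we identify the additional data (Theorem \ref{thm:criterion}), and then we work out three examples.

\subsection{The criterion}
Let $\sP$ be a reduced $N$ operad. For $p \in \sP(S)$ and $s \in S$, let $p|_s \in \sP(1)$ be the result of inserting $*$ into all inputs other than $s$. Because $\sP$ is reduced, we have
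\begin{equation}\label{eq:faces}
\gamma(p;(p_s)_s)|_{(s,t)} = (p|_s)(p_s|_t)
\end{equation}
in the monoid $\sP(1)$.

\begin{defn}
Let $\perp$ be the closure of $\{ (p|_1,p|_2) \mid p \in \sP(2) \}$ in $\sP(1) \times \sP(1)$. If $\perp$ is irreflexive, then $\sP(1)$ is a $G$-graph, and we set $A^\sharp(\sP) = A(\sP(1))$.
\end{defn}

Suppose $\perp$ is irreflexive. By \eqref{eq:faces}, the continuous maps $(x,y) \mapsto (zxu,zyv)$ preserve the image of $\sP(2)$, and hence its closure. Thus $\sP(1)$ is an intersection monoid, and $p \mapsto (p|_s)_s$ is a map of $G$-operads $\sP \to \sO_{\sP(1)}$. It follows that $\sO_{\sP(1)}$ is an $N$ operad, and that $A^\sharp(\sP)$ is an indexing system containing $A(\sP)$.

\begin{thm}\label{thm:criterion}
Let $\sP$ be a reduced $N_\infty$ operad, and let $\cJ$ be an indexing system. The following are equivalent.
\begin{enumerate}
\item There is an $N_\infty$ operad pair $(\sP,\sQ)$ with $A(\sQ) = \cJ$.
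\item The relation $\perp$ on $\sP(1)$ is irreflexive, and $(A^\sharp(\sP),\cJ)$ is compatible.
\end{enumerate}
\end{thm}

The implication from (1) to (2) is an Eckmann--Hilton argument. Suppose $\sP$ acts on $\sQ$. For $m \in \sP(1)$, write $m_* = \lambda(m;-)$. This is an endomorphism of the underlying nonequivariant operad of $\sQ$, by (A2) and (A3). For $a \in \sQ(T)$ and $b \in \sQ(T')$, write
\[
a \otimes b = \gamma(a;(b)_{t \in T}) \in \sQ(T \times T').
\]
The product $\otimes$ is associative, and its unit is $\id$.

\begin{lem}\label{lem:interchange}
If $m \perp m'$ in $\sP(1)$, then $m_*a \otimes m'_*b$ corresponds to $m'_*b \otimes m_*a$ under the transposition $T \times T' \cong T' \times T$.
\end{lem}

\begin{proof}
The claim is a closed condition on $(m,m')$, so we may assume that $m = \gamma(p;\id,*)$ and $m' = \gamma(p;*,\id)$ for some $p \in \sP(2)$. By (A1) and (A3), we have $m_*a = \lambda(p;a,\id)$ and $m'_*b = \lambda(p;\id,b)$. Now (A2) gives
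\[
\lambda(p;a,b) = \lambda(p;a \otimes \id,\id \otimes b) = m_*a \otimes m'_*b.
\]
Writing $a = \id \otimes a$ and $b = b \otimes \id$ instead identifies $\lambda(p;a,b)$ with the transpose of $m'_*b \otimes m_*a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (2), and let $M = \sP(1)$. By Corollaries \ref{cor:additive} and \ref{cor:E}, the operad $\sQ = E\sD(M,X_\cJ)$ is a reduced $N_\infty$ operad with $A(\sQ) = \cJ$. The operad $E\sO_M$ acts on it by Proposition \ref{prop:action}. Restricting this action along $\sP \to \sO_M \to E\sO_M$ proves (1).

Now assume (1). If $m \perp m$ and $q \in \sQ(2)$, then Lemma \ref{lem:interchange} shows that $m_*q \otimes m_*q \in \sQ(4)$ is fixed by a nontrivial permutation. This is impossible, so $\perp$ is irreflexive.

To verify $(\Pi)$, let $S \subset \sP(1)$ be an $H$-invariant clique, and let $T \to S$ be a map of finite $H$-sets with $T_m \in \cJ(H_m)$ for all $m \in S$. By Lemma \ref{lem:interchange}, the map
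\[
\prod_{m \in S} \sQ(T_m) \to \sQ\Big(\prod_{m \in S} T_m\Big), \qquad (q_m)_m \mapsto \bigotimes_{m \in S} m_* q_m,
\]
does not depend on the order of the factors. It is $H$-equivariant, because $\lambda$ and $\otimes$ are $G$-equivariant and natural, and $H$ merely reorders $S$. Its source has an $H$-fixed point, and so its target does too. Hence $\prod_m T_m \in \cJ(H)$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G$ be a compact Lie group, and let $\cL(U)$ be the linear isometries operad of a $G$-universe $U$. The image of $\cL(U)(2)$ in $\cL(U)(1)^2$ consists of the pairs of isometries with orthogonal images. This relation is closed and irreflexive, and a $T$-indexed family of isometries with orthogonal images is a point of $\cL(U)(T)$. Hence $A^\sharp(\cL(U)) = A(\cL(U))$. It follows that $\cL(U)$ itself acts on a realization of $\cJ$ whenever $(A(\cL(U)),\cJ)$ is compatible.
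\end{ex}

\begin{ex}
If $\sP(1)$ is a point, then $\perp$ is reflexive, so $\sP$ does not act on any $N_\infty$ operad. This applies to all of the equivariant Barratt--Eccles operads of \cite[\S7]{Rubin}.
\end{ex}

It was observed in \cite[\S1]{CCM} that an $N_\infty$ operad can act on itself only if its indexing system is compatible with itself. This condition is not sufficient, even if we are free to choose the operad within its homotopy type.

\begin{cex}\label{cex:klein}
Let $G = C_2 \times C_2 = \{e,g_1,g_2,g_3\}$, and let $L_i = \{e,g_i\}$. Let $\cI$ consist of the trivial $G$-sets and all finite $H$-sets for $H \neq G$. Then $\cI$ is an indexing system and $(\cI,\cI)$ is compatible, because $G/G$ is the only $G$-orbit in $\cI$. We claim that no $N_\infty$ operad with indexing system $\cI$ acts on itself.

Suppose a reduced $N$ operad $\sP$ acts on a reduced $N$ operad $\sQ$ with $A(\sQ) = \cI$. Choose $p \in \sP(3)^G$, and let $\varphi_i = (p|_i)_*$, which is a $G$-equivariant endomorphism of $\sQ$. Choose binary operations $q_i \in \sQ(L_i/e)^{L_i}$, and set $y_i = \varphi_i(q_i|_e) \in \sQ(1)$. The two unary restrictions of the $L_i$-fixed operation $\varphi_i(q_i)$ are $y_i$ and $g_i \cdot y_i$, so $y_i \perp g_i \cdot y_i$ in $\sQ(1)$. The elements $y_1,y_2,y_3$ commute by Lemma \ref{lem:interchange}. Thus $y = y_1y_2y_3$ can be written as $y_iu_i$ for each $i$, and
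\[
y = y_i u_i \perp (g_i \cdot y_i)(g_i \cdot u_i) = g_i \cdot y \qquad (i = 1,2,3).
\]
Now suppose that $\sQ$ is $N_\infty$ and that it acts in turn on an $N_\infty$ operad $\sQ'$. By Theorem \ref{thm:criterion}, $\perp$ is irreflexive on $\sQ(1)$, so the orbit of $y$ is a clique isomorphic to $G/e$. By the same theorem, $\sQ'$ admits $\Map(G,\{1,2\})$, and hence its subobject $G/e$. Therefore $A(\sQ') \neq \cI$. Taking $\sP = \sQ = \sQ'$ proves the claim.

The element $y$ also shows that $\sQ$ is not of the form $\sO_M$ for any intersection monoid $M$, for otherwise $\sQ$ would admit $G/e$. This is why Definition \ref{defn:sep} cannot be replaced by pairwise disjointness.
\end{cex}

\section{Cell structures over compact Lie groups}\label{sec:lie}

Our definition of an $N_\infty$ operad follows \cite{Rubin} in imposing conditions on fixed points only. It is also common to require that $\sO(n)$ have the equivariant homotopy type of a $(G \times \Sigma_n)$-CW complex, as in \cite[\S2]{BM}. We call such operads \emph{cellular}. When $G$ is finite, the operads of Theorem \ref{thm:realize} are realizations of simplicial sets, and so they are cellular. This last section treats compact Lie groups.

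\begin{prop}\label{prop:cell}
If $G$ is a compact Lie group, then both operads in $\mathbf{R}(\cI,\cJ)$ are cellular. Consequently, Theorems \ref{thm:realize} and \ref{thm:class} remain true for the full subcategories of cellular operads and of pairs of cellular operads.
\end{prop}

Call a space \emph{tame} if it is a countable disjoint union of compact Hausdorff spaces. Tameness passes to closed subspaces, finite products, and countable coproducts.

\begin{lem}\label{lem:tame}
If $G$ is a compact Lie group, then all levels of $\sO_{M_\cI}$ and $\sD(M_\cI,X_\cJ)$ are tame.
\end{lem}

\begin{proof}
The group $G$ has countably many conjugacy classes of closed subgroups \cite{Palais}, and each closed subgroup has finitely many closed subgroups of finite index. Therefore $X = X_\cJ$ and $M = M_\cI$ are tame, and so is the closed subspace $\sO_M(T) \subset M^T$.

Write $M \times X = \coprod_i Z_i$ with each $Z_i$ compact Hausdorff, and grade words by the number of their letters in each $Z_i$. Swaps preserve this multidegree $d$, so $W = \coprod_d W_d$ with each $W_d$ compact Hausdorff. Thus $W$ is tame, and it remains to show that $\sD(T)$ is closed in $W^T$. Length is locally constant, so it suffices to show that the set $\sD_\ell(T)$ of separated families of length at most $\ell$ is closed. We induct on $\ell$, and we may assume $|T| \geq 2$. The map
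\[
\mu : M \times X^T \times W^T \to W^T, \qquad (m,f,v) \mapsto ((m,f(t))\,v_t)_t,
\]
is closed, because the preimage of each compact open piece $\prod_t W_{d_t}$ is compact. Given a partition of $T$, consider the triples $(m,f,v)$ such that $f$ is constant on each block, $f$ takes disjoint values on distinct blocks, $v$ has length at most $\ell - |T|$, and $v$ is separated on each block. They form a closed set by induction. The set $\sD_\ell(T)$ is the union of the images under $\mu$ of these finitely many closed sets.
\end{proof}

\begin{lem}\label{lem:CW}
If $\Lambda$ is a compact Lie group and $Y$ is a tame $\Lambda$-space, then $EY$ is $\Lambda$-homotopy equivalent to a $\Lambda$-CW complex.
\end{lem}

\begin{proof}
Let $\cF$ be the family of subgroups with a fixed point in $Y$, and let $E\cF$ be its universal $\Lambda$-CW complex. By Lemma \ref{lem:E} and obstruction theory, there is a $\Lambda$-map $E\cF \to EY$. Every equivariant self-map of either space is equivariantly homotopic to the identity, so it suffices to construct a $\Lambda$-map $EY \to E\cF$.

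The space $EY$ is a weak Hausdorff quotient of the tame space $\coprod_n Y^{n+1} \times \Delta^n$. It is therefore the colimit of an increasing sequence of compact Hausdorff subspaces, and so it is normal, Lindel\"of, and paracompact. By the slice theorem \cite[Chapter II, \S5]{Bredon}, it is covered by countably many invariant open sets $U_i$ that admit $\Lambda$-maps $U_i \to \Lambda/\Gamma_i$ with $\Gamma_i \in \cF$. A locally finite, invariant partition of unity subordinate to this cover assembles these into a $\Lambda$-map from $EY$ to the infinite join
\[
J = \mathrm{colim}_n \, (\Lambda/\Gamma_1 * \cdots * \Lambda/\Gamma_n).
\]
The space $J$ is built by attaching the spaces $\Delta^k \times \Lambda/\Gamma_{i_0} \times \cdots \times \Lambda/\Gamma_{i_k}$ along their boundaries. Each product of orbits is a compact smooth $\Lambda$-manifold, hence a $\Lambda$-CW complex \cite{Illman83}, and its isotropy lies in $\cF$. Obstruction theory now gives a $\Lambda$-map $J \to E\cF$.
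\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
The first claim follows from Lemmas \ref{lem:tame} and \ref{lem:CW}, with $\Lambda = G \times \Sigma_n$. A product of two $\Lambda$-CW complexes, with the diagonal action, has the equivariant homotopy type of a $\Lambda$-CW complex \cite{Illman90}. Hence cellular operads are closed under products, and the proof of Theorem \ref{thm:class} applies to them unchanged.
\end{proof}

\end{document}
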